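# Non-symplectic groups of high order on K3 surfaces: a proof by Newton polygons

Claude

*Autonomous unpublished manuscript*

A finite group $G$ of automorphisms of a complex K3 surface $S$ acts by a character on the line spanned by a holomorphic 2-form $\omega$. The kernel $K$ and the image $N\cong\mathbb Z_m$ of this character form an exact sequence
$$1\longrightarrow K\longrightarrow G\longrightarrow N\longrightarrow 1 .$$
Nikulin [N] proved that $\varphi(m)\le 21$, so that $m\le 66$, and Kondō [Ko] showed that this bound is attained. Xiao [X] settled the orders
$$m=38,\ 44,\ 48,\ 50,\ 54,\ 60,\ 66. \tag{1}$$
This note gives a short proof of his result. Two actions are counted as the same if an isomorphism of the surfaces carries one group onto the other.

**Theorem (Xiao).** *1. The order $m=60$ does not occur.*

*2. Each of the other six orders in (1) occurs on exactly one K3 surface, up to isomorphism. That surface carries exactly two such actions if $m=38$, and exactly one otherwise.*

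Xiao argues case by case, following the local types of fixed points through elementary transformations. Machida and Oguiso [MO] treat the orders $44,50,60,66$, among others. Keum [Ke1, Ke2] extends the cases $66$ and $50$ to positive characteristic, and Zhang [Z] excludes $60$ by a machine calculation with the holomorphic Lefschetz formula. The whole theorem is contained in Brandhorst's classification for $\varphi(m)\ge12$ [B], which uses the Torelli theorem, gluing of lattices, and class numbers and units of cyclotomic fields. See also the computer-aided classification [BH].

The proof below needs none of these tools, and handles all seven orders at once. We write $S$ as $z^2=F(t,x)$ with $G$ acting diagonally. The Newton polygon of $F$ has area at most $18$, whereas any triangle formed by exponents of $F$ has area at least $m/4>9$. Hence $F$ has only three terms, and it remains to list a few lattice triangles. The surfaces were already known to have equations of this shape, as a consequence of their classification [LSY, MMP]. The new step is to obtain the shape first.

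Three ideas are taken from [X]: passing to a plane or ruled model of the quotient by the involution, bounding the group that preserves each fibre by means of an elliptic curve, and listing the monomials of a given character (used there for $m=50$). The argument on sections in Lemma 2 proves a classical fact of Iskovskikh [I]. The examples are also known. Up to coordinates they are those of [Ko] and [MO], collected in [Z], together with Xiao's second action of order $38$.

## §1. General reductions

Besides textbook surface theory, we use the following facts.

**(a)** If $N\ne1$, then $S$ is projective. A nontrivial automorphism of finite order that preserves $\omega$ has at most $8$ fixed points [N].

**(b)** Let a finite group $Q$ act on a smooth projective rational surface $Y$. Suppose that $Y$ is $Q$-minimal, that is, no orbit consists of disjoint $(-1)$-curves. Then either $Y$ is a del Pezzo surface with $\operatorname{Pic}(Y)^Q\cong\mathbb Z$, or there is an equivariant conic bundle $Y\to\mathbb P^1$ ([DI], Theorem 3.8).

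**(c)** The del Pezzo surfaces of degree at least $8$ are $\mathbb P^2$ and the Hirzebruch surfaces $\mathbb F_0,\mathbb F_1$. In degree $7$ the $(-1)$-curves form a chain of length three. In degree $6$ the surface is toric, and the $(-1)$-curves form its boundary hexagon. In degrees $5$ and $4$ the automorphism group embeds in the Weyl group of type $A_4$ or $D_5$ respectively, hence in the group of signed permutations of five letters ([D], Chapter 8).

Let $m$ be as in (1), and put $m=2n$. Then $n\ge19$ and $\varphi(m)\ge16$.

First, $K$ is trivial. Indeed, $H^2(S,\mathbb Q)^K$ is a rational representation of $N$ whose complexification contains a faithful character, so its dimension is at least $\varphi(m)$. By (a) and the topological Lefschetz formula, nontrivial elements of $K$ have trace at most $6$ on $H^2$. Averaging traces gives $16\le 6+16/|K|$, so $|K|=1$. Thus $G=\langle g\rangle$ and $g^*\omega=\zeta\omega$, where $\zeta$ denotes a primitive $m$-th root of unity.

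The involution $\iota=g^n$ sends $\omega$ to $-\omega$, so it is a reflection near each fixed point. Hence $X=S/\langle\iota\rangle$ is smooth, and $\omega^{2}$ descends to a rational bicanonical form on $X$ with divisor $-B$, where $B$ is the branch curve. Every primitive $m$-th root of unity is an eigenvalue of $g$ on $H^2(S)$, and $\iota=-1$ on these eigenspaces. Therefore
$$b_1(X)=0,\qquad b_2(X)\le22-\varphi(m)\le6 .$$
An unramified quotient would have Euler number $12$, so $B\neq0$. By Castelnuovo's criterion, $X$ is rational.

The group $Q=G/\langle\iota\rangle$ acts faithfully on $X$. Contract $X$ equivariantly to a $Q$-minimal surface $Y$, and let $\gamma$ be the automorphism of $Y$ induced by $g$. Then $\gamma$ has order $n$, we have $K_Y^2\ge4$, and $\omega^{-2}$ is a regular section of $-2K_Y$.

Suppose for the moment that $Y$ is $\mathbb P^2$ or $\mathbb F_e$. Take standard affine coordinates $t,x$, with $t$ on the base in the second case, and define a rational function $z$ on $S$ by
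$$\omega=\frac1z\,\frac{dt}{t}\wedge\frac{dx}{x}. \tag{2}$$
Since $\iota^*z=-z$, we have
$$\mathbb C(S)=\mathbb C(t,x,z),\qquad z^2=F(t,x).$$
Here $F$ is the section $\omega^{-2}$ written in the frame $(t\partial_t\wedge x\partial_x)^{2}$. So $F$ is a linear combination of monomials $t^ux^h$ with $(u,h)$ in the polygon $P$ of $-2K_Y$, which is given by
$$\begin{aligned}
&u\ge-2,\quad u+h\le2,\quad h\ge-2 &&\text{for }\mathbb P^2,\\
&u\ge-2,\quad u+eh\le2,\quad |h|\le2 &&\text{for }\mathbb F_e .
\end{aligned}\tag{3}$$
Let $\Delta\subset P$ be the convex hull of the exponents of $F$.

**Lemma 1.** *The origin is an interior point of $\Delta$.*

**Proof.** Otherwise, after a monomial change of coordinates, $F$ contains no negative power of $t$. Such a change preserves (2) up to sign. Take a smooth model of $S$ containing a curve that dominates the divisor $t=0$. Along this curve $\frac{dt}t\wedge\frac{dx}x$ has a pole and $z$ has none, so $\omega$ has a pole. But $\omega$ is regular on every smooth model. **QED**

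**Lemma 2.** *The surface $Y$ is $\mathbb P^2$ or some $\mathbb F_e$, and in suitable standard coordinates $\gamma$ multiplies $t$ and $x$ by constants.*

**Proof.** Suppose that $Y$ is a del Pezzo surface with $\operatorname{Pic}(Y)^Q\cong\mathbb Z$. Degrees $4$ and $5$ are impossible, as a signed permutation of five letters has order at most $12<n$. In degree $7$ the middle $(-1)$-curve is invariant, contrary to minimality. In degree $6$ the sum of an orbit of $(-1)$-curves is ample, so it is the whole hexagon. Thus $\gamma$ acts on the torus as a translation composed with a group automorphism $w$ that rotates the fan with order $6$. Since $1+w+\dots+w^5=0$, we get $\gamma^6=1$, which is again impossible. So the degree is at least $8$.

Suppose next that $Y$ is a conic bundle, with $s=8-K_Y^2\le4$ singular fibres. The preimage in $S$ of a general fibre is a double cover branched at four points, hence a curve of genus one. If $g^k$ acts trivially on the base, it multiplies the 1-form induced by $\omega$ on this curve by $\zeta^k$, so $\zeta^k$ has order at most $6$. Therefore $\gamma$ has order at least $m/6>4$ on the base. The singular fibres must then lie over its two fixed points, so $s\le2$. By minimality, $\gamma$ exchanges the components $C_i,C_i'$ of each singular fibre.

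If two sections $D,D'$ meet different components in exactly $j$ singular fibres, then $(D-D')^2=-j$. Indeed, modulo the fibre class, $D-D'$ is numerically the sum of the classes $\pm\frac12(C_i-C_i')$ over these fibres. Assume $s>0$. Being a blow-up of a Hirzebruch surface, $Y$ has a section $D$ with $D^2<0$. Taking $D'=\gamma D\ne D$ gives
$$2\ge s=-2D^2+2\,D\cdot\gamma D,$$
so $D^2=-1$ and $D\cdot\gamma D=0$. Taking $D'=\gamma^2D$ gives $D\cdot\gamma^2D=D^2<0$, so $\gamma^2D=D$. The orbit $\{D,\gamma D\}$ contradicts minimality. Hence $s=0$, which proves the first assertion.

If $\gamma$ lies in the identity component of $\operatorname{Aut}(Y)$, then, having finite order, it is conjugate to an element of the standard maximal torus, and we are done. Otherwise $Y=\mathbb P^1\times\mathbb P^1$ and $\gamma$ exchanges the factors. In suitable coordinates $\gamma(t,x)=(x,\lambda t)$, so $\gamma^2(t,x)=(\lambda t,\lambda x)$, where $\lambda$ has order $n/2>8$. By (2), $F$ is an eigenvector of $\gamma^2$. As $|u+h|\le4$ on $P$, the function $u+h$ is constant on $\Delta$. This contradicts Lemma 1. **QED**

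From now on we use the coordinates of Lemma 2.

**Lemma 3.** *The Laurent polynomial $F$ has exactly three terms. The triangle $\Delta$ has area $n/2$, and its vertices generate $\mathbb Z^2$. The class of $\Delta$ under $GL_2(\mathbb Z)$ determines the pair $(S,G)$.*

**Proof.** By Lemma 1, some exponent has $h\ge1$, so $e\le4$ in (3). The area of $P$ is $16$ for $\mathbb F_0,\mathbb F_1,\mathbb F_2$, it is $50/3$ for $\mathbb F_3$, and it is $18$ for $\mathbb F_4$ and $\mathbb P^2$.

Write $\gamma^*(t^ux^h)=\chi(u,h)\,t^ux^h$. The character $\chi$ maps $\mathbb Z^2$ onto the $n$-th roots of unity, so its kernel $\Lambda$ has index $n$. By (2), $g^*z=\zeta^{-1}z$, so $\chi=\zeta^{-2}$ on all exponents of $F$. The exponents thus lie in one coset of $\Lambda$, and the area of any triangle they form is a multiple of $n/2$.

Triangulate $\Delta$ using every exponent as a vertex. Two triangles would already have area at least $n>18$. So there is only one, and its area is $n/2$. The differences of its vertices $v_1,v_2,v_3$ therefore generate $\Lambda$. Since $\chi(v_1)=\zeta^{-2}$ has order $n$, the vertices generate $\mathbb Z^2$.

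Finally, the three monomials of $F/z^2$ define a homomorphism $(\mathbb C^*)^3\to(\mathbb C^*)^3$. Its exponent matrix has rows $(v_i,-2)$ and determinant $\pm2n$, so it is surjective with kernel of order $m$. By surjectivity we may rescale $t,x,z$ to make all three coefficients equal to $1$. The group $G$ acts diagonally and preserves these monomials, so it is the whole kernel. Thus $\Delta$ determines the field $\mathbb C(S)$ together with $G$, and $GL_2(\mathbb Z)$ only changes the torus coordinates. A birational map between K3 surfaces is an isomorphism, so $(S,G)$ is determined. **QED**

**Lemma 4.** *Either the coordinates can be chosen so that $\Delta$ lies in the strip $|h|\le2$, or $m=50$ and $\Delta$ is the triangle of the plane sextic $X_0^6+X_0X_1^5+X_1X_2^5$.*

**Proof.** By (3) we may assume $Y=\mathbb P^2$. Homogenising $t^2x^2F$ gives a sextic form with three terms. The vertices of $\Delta$ are its exponent vectors minus $(2,2,2)$, in the lattice of integer triples with sum zero.

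If the form has degree at most $4$ in some variable, a permutation of the variables puts $\Delta$ in the strip. Otherwise its monomials are $X_i^5X_{\sigma(i)}$ for a map $\sigma$ from $\{0,1,2\}$ to itself. Up to renumbering there are seven such maps. In each case $m=4\operatorname{area}(\Delta)$ is one third of the determinant of the exponent matrix:

| $\sigma(0)\sigma(1)\sigma(2)$ | 012 | 101 | 120 | 011 | 021 | 000 | 001 |
|---|---|---|---|---|---|---|---|
| $m$ | 72 | 40 | 42 | 60 | 48 | 50 | 50 |

The first three values are not in (1). For 011 and 021, all exponents of $X_0$ are even. For 000, the exponents of $X_1$ and $X_2$ are congruent modulo $5$ in every monomial. In these three cases the vertices lie in a proper sublattice, contrary to Lemma 3. Only 001 remains. **QED**

**Lemma 5.** *Suppose that $\Delta$ lies in the strip $|h|\le2$. Then, up to $GL_2(\mathbb Z)$, one of the following holds.*

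*(i) The vertices are $(0,1),(-b,-2),(c,-2)$, where $1\le b\le c\le6$, $\gcd(b,c)=1$ and $m=6(b+c)$.*

*(ii) $\Delta$ is one of three further triangles, two with $m=38$ and one with $m=44$.*

**Proof.** By Lemma 1 and (3), $\Delta$ meets the axis $h=0$ in a segment $-\alpha\le u\le\beta$ with $0<\alpha,\beta\le2$. Moreover:

$(*)$ If an endpoint of this segment is $(\pm2,0)$, then $\Delta$ has a supporting line through it of the form $u+kh=\pm2$ with $k\in\mathbb Z$.

These properties survive sign changes of $u$ and $h$, and integral shears $u\mapsto u+kh$. We use these changes freely.

We may assume that exactly one vertex lies above the axis. Let the heights of the vertices be $p,-q,-r$, with $1\le p\le2$ and $0\le q\le r\le2$. The part of $\Delta$ above the axis has area $(\alpha+\beta)p/2$. It is obtained from $\Delta$ by shortening two sides in the ratios $p/(p+q)$ and $p/(p+r)$. Hence
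$$n=(\alpha+\beta)\,\frac{(p+q)(p+r)}{p}.$$
If $q=0$ or $r\le1$, the fraction is at most $9/2$, giving $n\le18$. So $q\ge1$ and $r=2$. The heights are not all even, since the vertices generate $\mathbb Z^2$.

Three patterns remain. A shear and a sign change of $u$ bring them to the following forms, with $b,c$ positive integers.

| vertices | $\alpha$ | $\beta$ | $n$ |
|---|---|---|---|
| $(0,1),\ (-b,-2),\ (c,-2)$ | $b/3$ | $c/3$ | $3b+3c$ |
| $(0,1),\ (-b,-1),\ (c,-2)$ | $b/2$ | $c/3$ | $3b+2c$ |
| $(-b,2),\ (0,-1),\ (b+c,-2)$ | $b/3$ | $c/2$ | $2b+3c$ |

In each row $\gcd(b,c)=1$, again because the vertices generate $\mathbb Z^2$. In the first row we may take $b\le c$, which gives (i).

In the second row $b\le4$, $c\le6$ and $3b+2c\ge19$. The coprime solutions are $(3,5)$ and $(4,5)$, with $n=19$ and $22$. In the third row they are likewise $(5,3)$ and $(5,4)$, with $n=19$ and $22$. The pair $(5,4)$ violates $(*)$, because $(2,0)$ is then the midpoint of an edge on the line $u+\frac72h=2$. This leaves the three triangles of (ii). **QED**

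## §2. The orders divisible by 3

Let $m=48,54,60$ or $66$. By Lemmas 4 and 5, $\Delta$ is as in Lemma 5(i). So we must write $m/6$ as a sum of two coprime integers $b\le c\le6$. The only solutions are
$$8=3+5,\qquad 9=4+5,\qquad 11=5+6 ,$$
since neither $10=4+6$ nor $10=5+5$ has coprime terms. This excludes $m=60$. By Lemma 3, there is at most one pair $(S,G)$ for each of $48,54,66$.

For existence, recall the standard criterion for an equation $y^2=x^3+a_4(t)x+a_6(t)$ with $\deg a_4\le8$, $\deg a_6\le12$ and nonzero discriminant. It defines an elliptic K3 surface, with 2-form $dt\wedge dx/y$, provided that no point of $\mathbb P^1$ has both $\operatorname{ord}a_4\ge4$ and $\operatorname{ord}a_6\ge6$. The orders at infinity are $8-\deg a_4$ and $12-\deg a_6$.

For $m=48,54,66$ the criterion applies to
$$y^2=x^3+t+t^{1+m/6}.$$
The substitution
$$(t,x,y)\longmapsto(\zeta^6t,\ \zeta^2x,\ \zeta^3y) \tag{4}$$
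preserves this equation and multiplies the 2-form by $\zeta^5$. As $5\nmid m$, it generates the required group.

## §3. The other orders

By Lemmas 3–5, there is at most one pair $(S,G)$ for $m=50$, at most one for $m=44$, and there are at most two for $m=38$. It remains to construct them, and to show that the last two have the same surface.

We shall use the double planes
$$y^2=t^6+tx^k+x,\qquad k=4,5, \tag{5}$$
branched along the sextics $X_0^6+X_0X_1^kX_2^{5-k}+X_1X_2^5=0$. The three exponent vectors are linearly independent, so all three monomials vanish at any singular point of the sextic. This leaves only $(0:0:1)$, which is smooth, and $(0:1:0)$, which is smooth for $k=5$ and a node for $k=4$. In both cases the minimal resolution of the double plane is therefore a K3 surface, with 2-form $dt\wedge dx/y$.

*Order 50.* Take (5) with $k=5$. The substitution $(t,x,y)\mapsto(\zeta^{-8}t,\zeta^2x,\zeta y)$ preserves it and multiplies the 2-form by the primitive root $\zeta^{-7}$.

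*Order 44.* Take $y^2=x^3+t^8x+t$. The criterion of §2 applies, and (4) gives the action.

*Order 38.* In the same way, (4) gives one action on
$$y^2=x^3+t^7x+t. \tag{6}$$
For the other, take (5) with $k=4$ and the substitution $(t,x,y)\mapsto(\zeta^{-6}t,\zeta^2x,\zeta y)$, which multiplies the 2-form by $\zeta^{-5}$.

In both groups the unique involution is $y\mapsto-y$. On (6) its fixed locus contains the zero section, a rational curve. On (5) its fixed locus is the normalisation of a sextic with one node, an irreducible curve of genus $9$. So the two actions are different.

To identify the two surfaces, we use the classical passage from a quartic to a cubic. On $y^2=t^6+tx^4+x$ put
$$\xi=\frac{2t^3(y+t^3)+x}{x^2}.$$
Eliminating $y$ gives
$$(\xi^2-4t^7)\,x^2-2\xi x+1-4t^6\xi=0 .$$
The discriminant of this quadratic in $x$ is $16t^6(\xi^3-4t^7\xi+t)$. Hence the function field is $\mathbb C(t,\xi,\eta)$ with $\eta^2=\xi^3-4t^7\xi+t$. Rescaling the variables turns this equation into (6). The two K3 surfaces are thus birational, hence isomorphic, and the Theorem is proved. **QED**

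**Remark.** The same argument applies to $m=40$. The only possible triangle is then the entry 101 in the proof of Lemma 4, which recovers the uniqueness proved for this order in [MO].
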